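\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}

\title{\bf Unit-Length Polygonal Chains Can Lock in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple open polygonal chain in 3D is \emph{locked} if it cannot be straightened without changing a link length or passing through itself. Biedl et al.\ asked in 1999 whether a chain of unit-length links can lock. We show that it can. Indeed, for every $\epsilon>0$ there is a unit chain in which no vertex can move by $\epsilon$, up to rigid motions. We also obtain locked unknotted closed chains with unit links, and locked open chains with unit links and all joint angles equal to any prescribed value in $(0,\pi)$. Every sufficiently long sequence of lengths of bounded ratio admits a locked chain, and the bound on the ratio cannot be dropped. Finally, a random unit chain is locked with probability exponentially close to $1$, and unit chains of $n$ links fall into $n^{(2-o(1))n}$ mutually unreachable classes, the constant $2$ being optimal.
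\end{abstract}

\section{Introduction}

An \emph{open chain} $P=(v_0,\ldots,v_n)$ consists of $n$ rigid \emph{links} $e_i=v_iv_{i+1}$ in $\R^3$, hinged at universal \emph{joints} $v_1,\ldots,v_{n-1}$. A \emph{closed chain} has one more joint, $v_n=v_0$. A chain is \emph{simple} if links meet only at the joints they share, and it is a \emph{unit chain} if every link has length $1$. A \emph{motion} is a continuous deformation that preserves link lengths and simplicity. A simple open chain is \emph{locked} if no motion makes it straight, and a simple closed chain is locked if no motion makes it a planar convex polygon.

Cantarella and Johnston~\cite{CJ} and Biedl et al.~\cite{B+} discovered that open chains can lock, and that closed chains can lock without being knotted. Their examples depend on unequal lengths: two long ``knitting needles'' are tied together by a short cord. The needles lock once the longest link is a little more than three times the shortest, and we know of no earlier locked open chain with a smaller ratio (see~\cite{DO}). Problem~5 of~\cite{B+} asks whether a unit chain can lock. To our knowledge this has remained open, as has the corresponding question for unknotted closed chains.

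We answer both questions affirmatively, for all sufficiently large $n$ (Theorems~\ref{thm:open} and~\ref{thm:closed}). The chains lock because they are crowded. We prove that any collection of chains whose links fill a ball densely enough, in position and in direction, is almost rigid (Section~\ref{sec:cages}). The same result yields locked unit chains with all joint angles equal to any given $\alpha\in(0,\pi)$ (Theorem~\ref{thm:angle}). The obtuse case was open even for the fixed-angle chains used to model proteins~\cite{DLO,Dem}. Section~\ref{sec:lengths} extends locking to all long sequences of lengths with bounded ratio, and shows that it does not extend to all sequences. Section~\ref{sec:count} shows that almost all long unit chains are locked, and determines the growth exponent of the number of classes.

Our chains are very long. We have not computed the threshold for $n$, and tracing the proof would give an enormous number. Several remaining questions are collected in Section~\ref{sec:open}.

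\subsection{Background}

Chains cannot lock in the plane~\cite{CDR03,Str} or in four or more dimensions~\cite{CO}. In 3D, an open chain with a simple orthogonal projection is not locked~\cite{B+}. The results we know for arbitrary unit chains concern small $n$: open unit chains of at most five links do not lock~\cite{CJ}, and the unknotted unit hexagons form a single class, by work of Millett and Orellana and of Calvo~\cite{Cal}. Equal lengths are known to permit locking for \emph{trees} in the \emph{plane}~\cite{Bal}. Nearly rigid frames have been built from open chains in 3D, but with very short links to hold the corners~\cite{GLOSZ}.

Several of our ideas have precedents. Connelly, Demaine and Rote~\cite{CDR02} prove planar linkages locked by linearizing the constraints at a self-touching configuration. We also linearize, but we cannot perturb a fixed self-touching configuration, because that changes the lengths. We use estimates that are uniform in the number of links instead. The principle that dense orientation data determine a configuration up to a projective map appears for planar point sets in~\cite{GHJSV}. Our use of the link lengths is an easy infinitesimal relative of the Beckman--Quarles theorem~\cite{BQ}. The passage from open to closed chains by doubling comes from~\cite{B+}.

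\subsection{Measuring Rigidity}

Let $\C$ be a finite collection of disjoint simple chains. Motions of $\C$ must keep the chains disjoint. For another configuration $\C'$ of the same chains, put
\[
\rho(\C')=\min_\gamma\max_v|\gamma(v')-v|,
\]
where $\gamma$ ranges over the orientation-preserving isometries (\emph{rigid motions}) and $v'$ is the position in $\C'$ of the vertex $v$. We call $\C$ \emph{$\epsilon$-rigid} if $\rho(\C')<\epsilon$ for every $\C'$ that can be reached from $\C$ by a motion.

We write $B(r)$ for the open ball of radius $r$ about the origin, $\be_1,\be_2,\be_3$ for the standard basis, and $d_e$ for the unit direction of a link $e$. For a unit vector $d$, let $\sigma(p,d)$ be the segment from $p-d/2$ to $p+d/2$. One segment is \emph{within $h$} of another if their endpoints can be matched at distance at most $h$.

\section{Cages}\label{sec:cages}

Imagine a ball crossed by links in nearly every position and direction. Links cannot pass through one another, so those near a common point must move together, apart from sliding along their own lines. Because links are straight, this common displacement turns out to be nearly polynomial. The joints prevent the sliding, and the link lengths then leave only rigid motions.

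To make this precise, fix $s\in(0,1)$. Let $\C$ be a finite collection of disjoint simple chains whose links have lengths in $[1/4,2]$. A \emph{pin} is a joint of $\C$ that lies in $B(3/5)$ and whose angle has sine greater than $s$. We call $\C$ an \emph{$h$-cage} if the following conditions hold.
\begin{enumerate}
\item[C1:] Every link has a pin as an endpoint.
\item[C2:] For every $p$ with $|p|\le1/4$ and every unit vector $d$, some link $H(p,d)$ is within $h$ of $\sigma(p,d)$. If $|p|\le1/20$, both endpoints of $H(p,d)$ are pins.
\end{enumerate}
The last sentence of C2 cannot be omitted, since no collection of two-link chains can interlock~\cite{DLOS}.

\begin{theorem}\label{thm:cage}
For every $s$ there is an integer $K\ge1000$ such that, for $0<h\le K^{-3}$, every $h$-cage is $K^2h$-rigid.
\end{theorem}

The proof occupies this section. Put
\[
\eta=Kh,\qquad \delta=K^2h,\qquad\text{so that}\qquad \delta\le1/K,\qquad \delta^2\le\delta/K=\eta .
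\]
Constants in $O(\cdot)$ may depend on $s$, but never on $K$, $h$ or the cage. We take $K$ large compared with all of them. We write $a\approx b$ for $|a-b|=O(\eta)$, and $a\lesssim b$ for $a\le b+O(\eta)$.

Suppose the theorem fails, and stop an offending motion at the first time that $\rho=\delta$. Apply a rigid motion to the final configuration so that every vertex is within $\delta$ of its initial position. For a point $x$ on a link of the initial configuration, let $u(x)$ be its displacement. Then $|u|\le\delta$, and $u$ is affine along each link. We will show that the final configuration has $\rho=O(\eta)=O(\delta/K)$, a contradiction.

Points and directions refer to the initial configuration unless stated otherwise. Note that $\C\subset B(3)$. A point of a link is \emph{inner} if it is at least $1/100$ from both ends. Orient $H(p,d)$ to have direction $d+O(h)$, and parametrize it affinely by $t\in[-1/2,1/2]$. Its point with parameter $t$ is within $h$ of $p+td$, and is inner if $|t|\le0.48$.

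\subsection{Contacts}

Simplicity is used only in the next lemma.

\begin{lemma}\label{lem:contact}
Let $x\in e$ and $y\in f$ be inner points with $|x-y|=O(\eta)$, where $|d_e\times d_f|$ is bounded below by a positive constant. Let $\nu$ be a unit vector with $\nu\cdot d_e=O(h)$ and $\nu\cdot d_f=O(h)$. If $\nu\cdot(x-y)\ge h$, then $\nu\cdot u(y)\lesssim\nu\cdot u(x)$.
\end{lemma}

\begin{proof}
The two links have a common unit normal $\nu_0=\nu+O(h)$, and $\nu_0\cdot(x-y)\ge h-O(h\eta)>0$.

We have $\rho\le\delta$ throughout the motion. So at all times the moving points $x$ and $y$ are $O(\delta)$ apart, and the angle between the lines of $e$ and $f$ is bounded below. If these lines became coplanar, they would meet within $O(\delta)$ of $x$ and $y$, hence in the interior of both links. This is forbidden. Thus the triple product $(x-y)\cdot(d_e\times d_f)$, which is invariant under rigid motions, keeps its sign.

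In the final position the corresponding common normal is $\nu_1=\nu+O(\delta)$, and so $\nu_1\cdot(x-y+u(x)-u(y))>0$. It follows that $\nu\cdot(u(x)-u(y))\ge-O(\eta)-O(\delta^2)$.
\end{proof}

\subsection{No Cracks}

Lemma~\ref{lem:contact} says that nearby links cannot move toward each other by more than $O(\eta)$. We now show that they cannot move apart either. A crack between two links would have to open between $K$ other pairs of links as well, and there is no room for that. Let $Q=[-1/8,1/8]^3$, a cube contained in $B(0.22)$.

\begin{lemma}\label{lem:crack}
Let $x\in e$ and $y\in f$ be inner points within $h$ of a point $p\in Q$. If $\nu$ is a unit vector with $\nu\cdot d_e=O(h)$ and $\nu\cdot d_f=O(h)$, then $\nu\cdot u(x)\approx\nu\cdot u(y)$.
\end{lemma}

\begin{proof}
Choose a unit vector $a\perp\nu$ making an angle of at least $\pi/4-O(h)$ with the lines of both $e$ and $f$, and let $b=\nu\times a$. For $j=1,\ldots,K$, let $x_j^\pm$ be the midpoint of the link
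\[
H(p+20jh\,b\pm3h\,\nu,\ a),
\]
and put $z_j=u(x_j^+)-u(x_j^-)$. All the points used in this proof are within $O(Kh)=O(\eta)$ of $p$. In the direction $\nu$, both $x$ and $y$ lie at least $h$ above $x_j^-$ and at least $h$ below $x_j^+$. By Lemma~\ref{lem:contact}, both $\nu\cdot u(x)$ and $\nu\cdot u(y)$ lie between $\nu\cdot u(x_j^-)-O(\eta)$ and $\nu\cdot u(x_j^+)+O(\eta)$. Hence
\begin{equation}\label{eq:sandwich}
|\nu\cdot(u(x)-u(y))|\lesssim|\nu\cdot z_j|\qquad\text{for every }j.
\end{equation}

Now let $\mu$ be either of the vectors $\mu_\pm=(b\pm\nu)/\sqrt2$. Let $y_j$ be the midpoint of $H(p+(20j+10)h\,b,\ a\times\mu)$. In the direction $\mu$, the point $y_j$ lies above both $x_j^\pm$ and below both $x_{j+1}^\pm$, in each case by at least $7h/\sqrt2-2h>h$. The directions $a$, $a\times\mu$ and $\mu$ are mutually orthogonal, so Lemma~\ref{lem:contact} gives
\[
\max_\pm\ \mu\cdot u(x_j^\pm)\ \lesssim\ \mu\cdot u(y_j)\ \lesssim\ \min_\pm\ \mu\cdot u(x_{j+1}^\pm)\qquad(1\le j<K).
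\]
Summing these inequalities and using $|u|\le\delta$, we obtain
\[
\sum_{j=1}^K|\mu\cdot z_j|\le2\delta+O(K\eta)=O(\delta).
\]
Since $\nu=(\mu_+-\mu_-)/\sqrt2$, also $\sum_j|\nu\cdot z_j|=O(\delta)$. So some $j$ has $|\nu\cdot z_j|=O(\delta/K)=O(\eta)$. Use this $j$ in~\eqref{eq:sandwich}.
\end{proof}

\subsection{The Displacement Field}

\begin{lemma}\label{lem:field}
There is a map $w\colon Q\to\R^3$ with $|w|\le2\delta$ such that $d_e\times u(x)\approx d_e\times w(p)$ whenever $x$ is an inner point of $e$ within $h$ of $p\in Q$.
\end{lemma}

\begin{proof}
Let $x_k$ be the midpoint of $H(p,\be_k)$, and define $w(p)$ by $\be_i\cdot w(p)=\be_i\cdot u(x_{i+1})$, with indices mod $3$. By Lemma~\ref{lem:crack}, $\be_i\cdot w(p)\approx\be_i\cdot u(x_k)$ for both $k\ne i$. Thus $\nu\cdot w(p)\approx\nu\cdot u(x_k)$ for every unit $\nu\perp\be_k$.

Take $\nu$ orthogonal to $d_e$ as well. Lemma~\ref{lem:crack} gives $\nu\cdot u(x)\approx\nu\cdot u(x_k)\approx\nu\cdot w(p)$. Since $\be_k\times d_e$ is a multiple of $\nu$ of length at most $1$, we get $\det(\be_k,d_e,u(x)-w(p))\approx0$. For $k=1,2,3$ these determinants are the coordinates of $d_e\times(u(x)-w(p))$.
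\end{proof}

Suppose $p\pm td\in Q$, with $d$ a unit vector. Apply Lemma~\ref{lem:field} to the points of $H(p,d)$ with parameters $-t,0,t$. Since $u$ is affine on this link,
\begin{equation}\label{eq:second}
d\times\bigl(w(p+td)-2w(p)+w(p-td)\bigr)\approx0 .
\end{equation}
Let $Q'=[-1/16,1/16]^3$, and let $\U$ be the finite-dimensional space of polynomial vector fields of degree at most $2$ in each coordinate.

\begin{lemma}\label{lem:poly}
There is a field $U\in\U$ with $w\approx U$ on $Q'$.
\end{lemma}

\begin{proof}
We first show that third differences of $w$ along axis-parallel segments of $Q'$ are $O(\eta)$. By symmetry it suffices to treat the direction $\be_1$. For the second and third components of $w$, this follows directly from~\eqref{eq:second}.

Let $\phi$ and $\psi$ be the first two components. Let $S$ and $T$ be the operators that shift the argument by $t\be_1$ and $t\be_2$, and write $D_X=X-2+X^{-1}$. By~\eqref{eq:second}, in the directions $\be_2$, $\be_1$ and $\be_1\pm\be_2$,
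\[
D_T\phi\approx0,\qquad D_S\psi\approx0,\qquad D_{ST}(\phi-\psi)\approx0,\qquad D_{ST^{-1}}(\phi+\psi)\approx0 .
\]
Add the last two relations, using the identities
\[
D_{ST}+D_{ST^{-1}}=2D_S+(S+S^{-1})D_T,\qquad D_{ST}-D_{ST^{-1}}=(S-S^{-1})(T-T^{-1}).
\]
The result is $2D_S\phi\approx(S-S^{-1})(T-T^{-1})\psi$. Applying $S-1$ gives
\[
2(S-1)D_S\phi\approx(S+1)(T-T^{-1})D_S\psi\approx0 .
\]
The left side is twice a third difference of $\phi$. If its four points lie in $Q'$, then $|t|\le1/24$, so all the points used lie in $Q$.

Let $I_k$ denote quadratic interpolation in the $k$th coordinate at $-1/16,0,1/16$. These operators are bounded in the supremum norm. By Lemma~\ref{lem:whitney} of the Appendix, $w\approx I_kw$ on $Q'$ for each $k$. Hence $w\approx I_1I_2I_3w$, which belongs to $\U$.
\end{proof}

Since $U=O(\delta)$ on $Q'$, the coefficients of $U$ are $O(\delta)$. So $U$ and its derivatives are $O(\delta)$ on $B(3)$. On any link, $u-U$ is a polynomial of degree at most $6$. By Lagrange interpolation, a component of $u-U$ that is $O(\eta)$ on a piece of the link of length at least $1/25$ is $O(\eta)$ on the whole link. We call this \emph{extrapolation}. It carries our control from $Q'$ out to the fringe of the cage.

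\begin{lemma}\label{lem:follow}
For every link $f$ and every $x\in f$, we have $d_f\times u(x)\approx d_f\times U(x)$.
\end{lemma}

\begin{proof}
First consider the links $H(p_0+d/5,\,d)$ with $p_0\perp d$ and $|p_0|\le1/32$. Call them \emph{spokes}. The points $p_0+\tau d$ with $|\tau|\le1/20$ lie in $Q'$ and correspond to inner points of the spoke. Lemmas~\ref{lem:field} and~\ref{lem:poly} give $d\times(u-U)\approx0$ on this piece of the spoke, and extrapolation gives it on the whole spoke.

Now let $f$ be any link. Let $x\in f$ be at distance between $1/100$ and $1/20$ from a pin of $f$. Then $x$ is inner and $|x|\le0.65$. Consider the unit vectors $d$ such that $x\cdot d\ge0$ and the line $x+\R d$ passes within $1/40$ of the origin. They include a spherical cap of angular radius $1/30$. So we can choose two of them, $d_1$ and $d_2$, with $|\det(d_f,d_1,d_2)|$ bounded below by an absolute constant.

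Let $d$ be either $d_1$ or $d_2$, and let $\nu$ be a unit normal to $d_f$ and $d$. We can write $x\pm2h\nu=p_0^\pm+\tau d$, with $p_0^\pm\perp d$, $|p_0^\pm|\le1/32$ and $0\le\tau\le0.65$. The corresponding spokes have inner points $y^\pm$, of parameter $\tau-1/5$, within $h$ of $x\pm2h\nu$. By Lemma~\ref{lem:contact} and the case of spokes,
\[
\nu\cdot U(x)\approx\nu\cdot u(y^-)\lesssim\nu\cdot u(x)\lesssim\nu\cdot u(y^+)\approx\nu\cdot U(x).
\]
The two normals $\nu$ obtained from $d_1$ and $d_2$ span the plane orthogonal to $d_f$, and the angle between their lines is bounded below. Therefore $d_f\times(u(x)-U(x))\approx0$. Extrapolation extends this to all of $f$.
\end{proof}

\subsection{Using the Lengths}

We can now finish the proof of Theorem~\ref{thm:cage}. At a pin $v$, Lemma~\ref{lem:follow} applies to two transversal links, so $u(v)\approx U(v)$. Each link $vv^*$ keeps its length, so
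\begin{equation}\label{eq:length}
(v-v^*)\cdot(u(v)-u(v^*))=-\tfrac12|u(v)-u(v^*)|^2\approx0 .
\end{equation}
For $|p|\le1/20$ both ends of $H(p,d)$ are pins. Hence $\|U\|_*=O(\eta)$, where
\[
\|V\|_*=\sup_{|p|\le1/20,\ |d|=1}\bigl|d\cdot\bigl(V(p+d/2)-V(p-d/2)\bigr)\bigr| .
\]
This is a seminorm on the finite-dimensional space $\U$, and so a norm on the quotient by its kernel. Consequently $U\approx V$ on $B(3)$ for some $V\in\U$ with $\|V\|_*=0$.

For each unit $d$, the polynomial identity $d\cdot V(p+d/2)=d\cdot V(p-d/2)$ holds for small $p$, hence for all $p$. Thus $t\mapsto d\cdot V(p+td)$ is a periodic polynomial, and so is constant. In other words,
\begin{equation}\label{eq:killing}
(p-q)\cdot(V(p)-V(q))=0\qquad\text{for all }p,q.
\end{equation}
With $W=V-V(0)$ this gives $p\cdot W(p)=0$ and $q\cdot W(p)=-p\cdot W(q)$. So $W$ is linear and skew, and $V(p)=c+\omega\times p$. Here $c$ and $\omega$ are $O(\delta)$, because $V=O(\delta)$ on $B(3)$.

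We have $u(v)\approx V(v)$ at every pin. By C1, any other vertex $v$ is joined by a link to a pin $v^*$. The component of $u(v)-V(v)$ normal to this link is $O(\eta)$ by Lemma~\ref{lem:follow}. The component along the link is $O(\eta)$ by~\eqref{eq:length} and~\eqref{eq:killing}. So $u(v)\approx V(v)$ at every vertex.

Let $\gamma$ be the rotation about $\omega$ through the angle $|\omega|$, followed by the translation by $c$. Then $\gamma(p)=p+V(p)+O(\delta^2)$ on $B(3)$. Each final position $v+u(v)$ is therefore within $O(\eta)$ of $\gamma(v)$. This gives $\delta=\rho=O(\delta/K)$, which is false for large $K$. Theorem~\ref{thm:cage} is proved.

\medskip
From now on $h\le K^{-3}$. A chain \emph{contains} a cage if some of its links, possibly shortened at free ends of the cage, form one. Any motion of the chain induces a motion of the cage.

\begin{corollary}\label{cor:locked}
A simple chain, open or closed, that contains an $h$-cage cannot be moved into a plane. In particular it is locked.
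\end{corollary}

\begin{proof}
In any reachable configuration, after a rigid motion, the three links $H(0,\be_k)$ are within $h+\delta<1/100$ of the segments $\sigma(0,\be_k)$. Such links cannot be coplanar.
\end{proof}

\section{Locked Unit Chains}\label{sec:unit}

It remains to build cages. Fix a set $\Sigma$ of $O(h^{-5})$ unit segments, with midpoints at most $1/4$ from the origin, such that every segment $\sigma(p,d)$ in C2 is within $h/2$ of a member of $\Sigma$. Every member has an endpoint in $B(0.57)$.

Self-intersections will not trouble us. By Lemma~\ref{lem:generic} of the Appendix, an arbitrarily small length-preserving perturbation makes an open chain \emph{generic}, meaning that the lines of nonadjacent links are skew. Generic chains are simple.

\subsection{Open Chains}

Here we take $s=1/6$, which is less than $\sin10^\circ$.

\begin{lemma}\label{lem:thread}
Let $k$ unit segments be given, each with an endpoint in $B(3/5)$. There is a generic open unit chain of $O(k)$ links that satisfies {\rm C1} and in which pairwise nonadjacent links approximate the given segments as closely as desired. Each given endpoint in $B(3/5)$ corresponds to a pin.
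\end{lemma}

\begin{proof}
If a segment has an endpoint $z\notin B(3/5)$, attach at $z$ a unit link pointing toward the origin. Its other end has norm $|1-|z||<3/5$. We now have $k$ pieces, each beginning and ending in $B(3/5)$.

Join the end $v$ of each piece to the beginning $v^*$ of the next by two unit links $vz$ and $zv^*$. The possible positions of $z$ include a circle of radius at least $4/5$. We require that, at both $v$ and $v^*$, the two incident lines make an angle of at least $10^\circ$. This confines $z$ to the complement of four balls of radius $2\sin5^\circ<0.175$. Each ball covers less than $26^\circ$ of the circle, so a suitable $z$ exists.

Add a perpendicular link at each end of the whole chain. Now the ends of all pieces are pins, and every link has one of them as an endpoint. Finally, perturb the chain to make it generic.
\end{proof}

Applied to $\Sigma$, the lemma gives a unit chain that is itself an $h$-cage. Further generic links may be appended without destroying the conclusion of Corollary~\ref{cor:locked}. Taking $h=\epsilon/K^2$ in Theorem~\ref{thm:cage}, we have proved our main result.

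\begin{theorem}\label{thm:open}
There is an $n_0$ such that for every $n\ge n_0$ some open unit chain of $n$ links is locked. For every small $\epsilon>0$, some open unit chain of $O(\epsilon^{-5})$ links is locked and $\epsilon$-rigid.
\end{theorem}

\subsection{Unknotted Closed Chains}\label{sec:closed}

Start with a generic open unit chain that is an $h$-cage. It lies in $B(8/5)$. Choose the vertical direction generically, and add four nearly vertical links at each end, descending at one end and ascending at the other. We obtain a generic chain $P=(v_0,\ldots,v_m)$ in which $v_0$ is the unique lowest vertex, $v_m$ is the unique highest, and no two adjacent links span a horizontal plane.

Choose a horizontal unit vector $b$ that is parallel to none of the planes spanned by adjacent links. For small $\tau>0$, the ribbon $P+[0,\tau]b$ is an embedded disk. Indeed, the parallelograms swept by nonadjacent links are disjoint, and those swept by adjacent links lie in different planes and meet only in their common side. The two long sides of the ribbon are translates of $P$, so they are unit chains.

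Below the bottom edge of the ribbon, attach a vertical triangle whose other two sides have length $1$. Above the top edge, attach a vertical convex polygon whose other $k\ge2$ sides have length $1$. The union is still an embedded disk. Its boundary is therefore an unknotted closed unit chain. It has $2m+2+k$ links and contains the cage. Corollary~\ref{cor:locked} gives:

\begin{theorem}\label{thm:closed}
For every sufficiently large $n$ there is a locked, unknotted closed unit chain of $n$ links. Thus the space of equilateral $n$-gon unknots is disconnected.
\end{theorem}

\subsection{Chains with Equal Angles}

The next two constructions use the following criterion.

\begin{lemma}\label{lem:criterion}
Suppose that, for each $\sigma\in\Sigma$, a simple chain has a link within $h/2$ of $\sigma$ whose two neighbors have length at least $1/4$ and meet it at angles with sine greater than $s$. Then the chain contains an $h$-cage.
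\end{lemma}

\begin{proof}
Take these links, together with their neighbors at those endpoints that lie in $B(3/5)$. Cut back to length $2$ any neighbor that is longer. Then C1 and C2 hold.
\end{proof}

\begin{theorem}\label{thm:angle}
For every $\alpha\in(0,\pi)$ there is a simple open unit chain, with all joint angles equal to $\alpha$, that cannot be moved into a plane. This holds even if the angles may change during the motion.
\end{theorem}

\begin{proof}
Let $e$ be an oriented unit link, and let $e'$ be a unit link following it at angle $\alpha$. There is a rotation $g$, about an axis perpendicular to their plane, with $ge=e'$. Let $R$ be the group of rotations about the line of $e$. For any $r_1,r_2,\ldots\in R$, the links $e,\ r_1ge,\ r_1gr_2ge,\ldots$ form a unit chain with all angles $\alpha$.

Let $G$ be the closure of the semigroup generated by $Rg$. Since $g$ is a rotation, $g^{-1}$ is a limit of positive powers of $g$. So $G$ contains $g^{-1}$ and $R$, and is a group. It contains the rotations about the lines of $e$, $ge$ and $g^2e$. Rotations about two intersecting lines generate all rotations about their common point, and rotations about two distinct points generate all rigid motions. Hence $G$ is the group of all rigid motions.

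A chain with angles $\alpha$ can therefore be continued until its last link is as close as we wish to any given unit segment. Do this for each member of $\Sigma$ in turn, and add one more link. Perturb the dihedral angles to make the chain generic (Lemma~\ref{lem:generic}). Now apply Lemma~\ref{lem:criterion} and Corollary~\ref{cor:locked}, with $s=\frac12\sin\alpha$.
\end{proof}

\section{Other Link Lengths}\label{sec:lengths}

\begin{theorem}\label{thm:ratio}
For every $L\ge1$ there is an $n(L)$ such that every sequence of $n\ge n(L)$ lengths in $[1,L]$ is the length sequence of a locked open chain.
\end{theorem}

\begin{proof}
Call a link \emph{good} if it has two neighbors, each at least half as long as itself. Every run of $2\lceil\log_2L\rceil+3$ links contains a good one: start in the middle, and step to a neighbor less than half as long while there is one. For large $n$, the pigeonhole principle therefore gives $|\Sigma|$ good links whose lengths agree to within a factor $1+h/4$, with as many links between them as we wish.

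Rescale so that one of these has length $1$. All lengths now lie in $[1/L,L]$. Place the selected links within $h/4$ of the members of $\Sigma$, with their neighbors perpendicular to them. The gaps between consecutive three-link pieces have length at most $2L+2$. We may assume that the links available for each gap have total length at least $2L+2$, so by the polygon inequality they can span it. Place the remaining links arbitrarily and perturb. Lemma~\ref{lem:criterion} and Corollary~\ref{cor:locked} apply with $s=1/2$.
\end{proof}

The threshold must depend on $L$.

\begin{theorem}
For every $n$ there is a sequence of $n$ lengths for which no open chain is locked.
\end{theorem}

\begin{proof}
We use induction, the case $n=1$ being trivial. Suppose no chain with lengths $\ell_1,\ldots,\ell_{n-1}$ is locked. Let $X$ be the semialgebraic set of simple chains having these lengths for $e_1,\ldots,e_{n-1}$, and any length $\ell_0>0$ for $e_0$. Hardt's theorem~\cite{Har} says that a continuous semialgebraic function is a trivial fibration over each interval in the complement of some finite set of values. So for some $a>0$, the subset $X_a$ where $\ell_0<a$ is homeomorphic to the product of $(0,a)$ and the fiber $\ell_0=a/2$.

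The set $X_a$ is path connected. Given a chain in it, take a motion that straightens $e_1,\ldots,e_{n-1}$. By compactness, $v_1$ stays farther than some $r>0$ from $e_2,\ldots,e_{n-1}$ during this motion. Shrink $e_0$ to length less than $r$, turn it until it prolongs $e_1$, and then perform the motion with $e_0$ prolonging $e_1$. This is a path in $X_a$ to a straight chain, and the straight chains form a path-connected set. It follows that the fiber $\ell_0=a/2$ is path connected.
\end{proof}

\section{Counting Locked Chains}\label{sec:count}

In this section $s=1/6$ and $h=K^{-3}$ are fixed.

\subsection{Random Chains}

Once one locked pattern is known, a standard argument applies; compare~\cite{DLO}.

\begin{theorem}
An open unit chain whose $n$ link directions are independent and uniformly distributed is locked with probability $1-O(e^{-cn})$, for an absolute constant $c>0$.
\end{theorem}

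\begin{proof}
The chain is almost surely generic. Lemma~\ref{lem:thread} gives a unit chain, of $m$ links say, all of whose small unit perturbations are $h$-cages. So a block of $m$ random links is a translate of an $h$-cage with some probability $q>0$. Disjoint blocks are independent. By Corollary~\ref{cor:locked}, the chain is unlocked with probability at most $(1-q)^{\lfloor n/m\rfloor}$.
\end{proof}

\subsection{The Number of Classes}

Two simple chains are in the same \emph{class} if a motion takes one to the other. We count classes by sign patterns, as is done for order types~\cite{GP}. The \emph{sign} of two oriented links $e,f$ is the sign of $(x-y)\cdot(d_e\times d_f)$, for any $x\in e$ and $y\in f$.

\begin{theorem}\label{thm:count}
The number $A_n$ of classes of simple open unit chains of $n$ links satisfies
\[
n^{2n}e^{-O(n\log\log n)}\le A_n\le n^{2n}e^{O(n)} .
\]
Unknotted closed unit chains of $n$ links form at least $n^{(1-o(1))n}$ classes.
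\end{theorem}

\begin{proof}
\emph{Upper bound.} Basu, Pollack and Roy~\cite{BPR} prove the following. Take $M$ polynomials on a real variety of dimension $k'$ in $\R^k$, where these polynomials and those defining the variety have degree at most $D$. Then the realizations of all sign conditions have, in total, at most $\sum_{j\le k'}\binom Mj4^jD(2D-1)^{k-1}$ connected components.

Unit chains with $v_0=0$ form a variety with $k=3n$ and $k'=2n$. The signs of nonadjacent links are given by $M\le n^2$ polynomials of degree at most $3$. Every class is open, so it contains a generic chain, and hence a whole component on which none of these polynomials vanishes. Thus $A_n\le(O(n))^{2n}$.

\emph{Lower bound.} Let $N=\lfloor n/\log n\rfloor$, and let $\lambda>0$ be a small absolute constant. Choose a finite set $\Gamma$ of unit segments with an endpoint in $B(0.58)$, such that every such segment is within $\lambda$ of a member of $\Gamma$. Apply Lemma~\ref{lem:thread} to $\Sigma$ together with $N$ copies of each member of $\Gamma$. We get an $h$-cage of $O(N)$ links containing, within $\lambda$ of each member of $\Gamma$, a \emph{bundle} of $N$ links. The lines of all these bundle links are pairwise skew. We may make the chain end about $0.55$ from the origin: list last a segment with both endpoints at that distance, and omit the link that follows it.

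We extend this chain one link at a time, keeping its last vertex $v$ in the shell $1/2<|v|<3/5$. The unit vectors $d$ with $|v+d|=0.55$ form a circle whose angular radius is between $18^\circ$ and $29^\circ$. So one such $d$ makes an angle of at least $18^\circ$ with the line of the last link. Allow the new link any direction in the cap of angular radius $1/25$ about $d$. Then $v$ becomes a pin, the new endpoint lies in the shell, and the chain remains a cage.

Put $q=v+d/2$, and complete $d$ to an orthonormal basis $a,b,d$. We have
\[
|q|^2+\tfrac14=\tfrac12(|v|^2+|v+d|^2)<0.58^2 .
\]
So $\sigma(q,a)$ and $\sigma(q,b)$ each have an endpoint in $B(0.58)$, and there are bundles within $2\lambda$ of both. Project centrally from $v$ onto the plane through $q$ orthogonal to $d$. The cap becomes a disk of radius at least $1/50$ about $q$, and the two bundles become $2N$ distinct lines. For small $\lambda$, each line of the first bundle crosses each line of the second inside the disk.

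No three of these lines are concurrent, provided the previous link was chosen generically. Indeed, the common transversals of three skew lines lie on a ruled quadric, which contains no open piece of a sphere. So the disk is cut into at least $N^2$ cells. Choose one generic direction in each cell. Any two of these choices give the new link different signs with some link $f$ of the two bundles.

That sign is an invariant of the class of the completed chain. The new link and $f$ are nearly perpendicular, their midpoints are less than $1/40$ apart, and the completed chain is $10^{-3}$-rigid by Theorem~\ref{thm:cage}. If their lines became coplanar during a motion, the links would intersect.

Two different sequences of choices are thus distinguished at the first step where they differ. Hence $A_n\ge N^{2(n-O(N))}$, which is the stated bound.

\emph{Closed chains.} Apply the construction of Section~\ref{sec:closed} to the open chains just built, with $\lfloor n/2\rfloor-10$ links, choosing $k$ to make the total $n$. A motion between two of the resulting closed chains would restrict to a motion between the open ones.
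\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item What is the least number of links in a locked open unit chain, or in a locked unknotted closed one? The answers are at least $6$ and $7$ respectively~\cite{CJ,Cal}. Our method gives no reasonable upper bound.
\item How many links does an $\epsilon$-rigid unit chain need? We have no reason to think that $O(\epsilon^{-5})$ is optimal.
\item What is the growth exponent of the number of classes of unit unknots? Theorem~\ref{thm:count} gives only a lower bound.
\item How hard is it to decide whether a unit chain is locked? For general lengths, deciding whether one given configuration can reach another is PSPACE-complete~\cite{AKRW}.
\end{enumerate}

\appendix
\section{Appendix}

\subsection{Third Differences}

The following is a case of Whitney's inequality~\cite{Whi}. We include a proof because our functions need not be continuous.

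\begin{lemma}\label{lem:whitney}
Let $F\colon[0,1]\to\R$ be bounded, and suppose that
\[
|F(x+3t)-3F(x+2t)+3F(x+t)-F(x)|\le\eta
\]
whenever the four points lie in $[0,1]$. Then $F$ is within $O(\eta)$ of its quadratic interpolant at $0,\frac12,1$, with an absolute constant.
\end{lemma}

\begin{proof}
Subtract the interpolant, so that $F$ vanishes at $0,\frac12,1$. The values of $F$ at the nine multiples of $1/8$ are determined linearly by these three zeros and six third differences. So they are $O(\eta)$.

Let $M=\sup|F|$. Write any $x\in[0,1/2]$ as $x_0+t$, where $x_0\le3/8$ is a multiple of $1/8$ and $0\le t\le1/8$. Adding three times the third difference at $x_0$ to the one at $x_0+t$ gives
\[
|8F(x)-3F(x_0)-6F(x_0+2t)+F(x_0+4t)|\le4\eta .
\]
Hence $|F(x)|\le\frac78M+O(\eta)$. The same holds on $[1/2,1]$ by symmetry, so $M=O(\eta)$.
\end{proof}

\subsection{General Position}

\begin{lemma}\label{lem:generic}
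Among the open chains, simple or not, with $n\ge3$ links of given lengths, the generic ones are dense and have full measure. The same is true among unit chains with all angles equal to a given $\alpha\in(0,\pi)$. Every generic chain with $n\ge3$ is simple.
\end{lemma}

\begin{proof}
Up to placement, the chains are parametrized by a product of spheres (the link directions), or by a torus (the dihedral angles). For $j\ge i+2$, the triple product of $e_i$ and $e_j$ is an analytic function on this connected manifold. It is not identically zero. This is clear when the directions are free. For equal angles, start from a planar zigzag, in which $v_j$ is not on the line of $e_i$, and turn $e_j$ out of the plane about $e_{j-1}$. So its zero set is closed and has measure zero.

In a generic chain, nonadjacent links are disjoint. If two adjacent links overlapped, they would be collinear, and one of them would be coplanar with a further neighbor of the other.
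\end{proof}

\end{document}
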